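\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\slN}{\mathfrak{sl}(N)}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\rKR}{\overline{\mathrm{KR}}}
\newcommand{\rKh}{\overline{\mathrm{Kh}}}
\newcommand{\SHI}{\mathrm{SHI}}
\newcommand{\KHI}{\mathrm{KHI}}
\newcommand{\zip}{\mathrm{zip}}
\newcommand{\unzip}{\mathrm{unzip}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title{Split link detection for\\ $\slN$ link homology in every characteristic}
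\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that pointed $\slN$ link homology, as a module over an exterior algebra, detects split links for every $N\ge 2$ and over every field. We also compute the rank variety of this module: it is a linear subspace that records the decomposition of the link into non-split pieces. When $N$ is a power of the characteristic, the ordinary module structure of $\slN$ link homology suffices, which extends a theorem of Wang from primes to prime powers. The proof compares an upper bound and a lower bound for the homology of knots obtained by twisting a tree of bands.
\end{abstract}

\section{Introduction}

The module structure of Khovanov homology \cite{Kho00} carries a good deal of information about how the components of a link are tangled together. Building on Kronheimer--Mrowka's detection of the unknot \cite{KM11}, Hedden--Ni showed that it detects unlinks \cite{HN13}, and Lipshitz--Sarkar showed that it detects split links \cite{LS22}. Both results use $\Z/2$ coefficients. Floer-theoretic analogues of the latter appear in \cite{Wan21a,Yan23}.

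Wang \cite{Wan21b} took up the same question for $\slN$ link homology \cite{KR08}. Let $q,r$ be basepoints on an oriented link $L$, and let $\F$ be a field. The reduced homology $\rKR_N(L,q;\F)$ is a module over $\F[X_r]/X_r^N$. Wang proved that if this module is free, then a sphere in $S^3\setminus L$ separates $q$ from $r$, and that the converse holds when $N=P$ is prime and $\F=\Z/P$. See \cite{QRSW24} for later work in that setting. The converse fails whenever the characteristic of $\F$ does not divide $N$, already for the split union of a trefoil and an unknot \cite[Section 1]{Wan24}. For general $N$ and $\F$, Wang characterizes splitness through the homology of an infinite family of other links, obtained from $L$ by band surgery. In this paper we give a criterion, valid for all $N$ and $\F$, in terms of a single finite-dimensional module associated to $L$.

Let $(C(D),d)$ be the $\slN$ complex over $\F$ of a diagram $D$ of $L$, and let $\overline C=X_q^{N-1}C(D)$ be the reduced complex. We write $\rKR_N(L,q,r;\F)$ for the homology of the mapping cone of $X_r\colon\overline C\to\overline C$. Since $X_r^N=0$, the map $X_r^{N-1}$ from the target copy of $\overline C$ back to the source copy is a chain map of the cone. It induces an operator $\xi$ on $\rKR_N(L,q,r;\F)$ with $\xi^2=0$.

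\begin{thm}\label{thm:two}
Let $N\ge2$, let $\F$ be any field, and let $q,r$ be basepoints on an oriented link $L\subset S^3$. Then $q$ and $r$ are separated by a sphere in $S^3\setminus L$ if and only if $\rKR_N(L,q,r;\F)$ is a free module over $\F[\xi]/\xi^2$.
\end{thm}

\begin{rem}\label{rem:recover}
If $\rKR_N(L,q;\F)$ is free over $\F[X_r]/X_r^N$, then $\rKR_N(L,q,r;\F)$ is free over $\F[\xi]/\xi^2$ (Lemma~\ref{lem:freefree}). Theorem~\ref{thm:two} therefore weakens Wang's sufficient condition to one that is also necessary. To our knowledge the theorem is new even for Khovanov homology with rational coefficients.
\end{rem}

Theorem~\ref{thm:two} comes from a statement about any number of basepoints $\p=(p_1,\dots,p_k)$. Write $X_i=X_{p_i}$. Let $\Lambda_k$ be the exterior algebra on $\theta_1,\dots,\theta_k$, on which $\theta_i$ acts by multiplication and $\theta_i^*$ by contraction. On the graded tensor product $C(D)\otimes\Lambda_k$, with each $\theta_i$ in homological degree $-1$, set
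\[
\partial=d+\sum_{i}X_i\theta_i^*,\qquad \xi_i=X_i^{N-1}\theta_i .
\]
The homology of $\partial$ is the \emph{pointed $\slN$ homology} $\KR_N(L,\p;\F)$. It is a module over the exterior algebra on $\xi_1,\dots,\xi_k$. For $N=2$ it is, up to conventions, the pointed Khovanov homology of Baldwin--Levine--Sarkar \cite{BLS17}, who also study exterior algebra actions on it. It is also a variant of Rasmussen's totally reduced homology \cite{Ras15}. Given \emph{weights} $\lambda\in\F^k$, put $\xi_\lambda=\sum_i\lambda_i\xi_i$ and let
\[
U_\lambda=\bigl(C(D)\otimes\Lambda_k,\ \partial+\xi_\lambda\bigr).
\]
This $\Z/2$-graded complex plays the role of the unrolled complex of \cite{LS22}.

\begin{thm}\label{thm:main}
Let $N\ge2$, let $\F$ be any field, and let $L$ be an oriented link with basepoints $\p$ and weights $\lambda\in\F^k$. The following are equivalent.
\begin{enumerate}[noitemsep]
\item There is a ball $B\subset S^3$ with $\partial B\cap L=\emptyset$ and $\sum_{p_i\in B}\lambda_i\ne0$.
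\item $\KR_N(L,\p;\F)$ is a free module over $\F[\xi]/\xi^2$, where $\xi$ acts by $\xi_\lambda$.
\item $U_\lambda$ is acyclic.
\end{enumerate}
\end{thm}

The set of $\lambda$ for which the second statement fails is called the \emph{rank variety} of the module \cite{AAH00}. Every link is a split union of non-split links, which we call its \emph{pieces}.

\begin{cor}\label{cor:variety}
Place one basepoint on each component of $L$. The rank variety of $\KR_N(L,\p;\F)$ is the linear subspace
\[
\Bigl\{\lambda\in\F^k:\ \sum_{p_i\in L'}\lambda_i=0\text{ for every piece $L'$ of $L$}\Bigr\}.
\]
In particular, the module determines how the components of $L$ are partitioned into pieces.
\end{cor}

Our last theorem extends Wang's criterion itself, from primes to prime powers.

\begin{thm}\label{thm:primepower}
Let $\F$ be a field of characteristic $P>0$ and let $N=P^e$ with $e\ge1$.
\begin{enumerate}[label=(\alph*),noitemsep]
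\item The unreduced homology $\KR_N(L;\F)$ is free over $\F[X]/X^N$, where $X$ acts by $\sum_i\lambda_iX_i$, if and only if the first statement of Theorem~\ref{thm:main} holds.
\item Basepoints $q,r\in L$ are separated by a sphere in $S^3\setminus L$ if and only if $\rKR_N(L,q;\F)$ is free over $\F[X_r]/X_r^N$.
\end{enumerate}
\end{thm}

\begin{rem}
The case $e=1$ of (b) is the main theorem of \cite{Wan21b}. By (a), $\KR_N(L;\F)$ is free over $\F[X_q]/X_q^N$ for every link. For $e=1$ this is due to Shumakovitch \cite{Shu14} when $P=2$ and to Wang \cite{Wan24} in general. Wang asks there whether such a structure theorem holds whenever $P$ divides $N$. We do not know whether freeness persists when $P$ divides $N$ but $N$ is not a power of $P$. Theorems~\ref{thm:two} and~\ref{thm:main} do apply in that case.
\end{rem}

The main work is to show that the third statement of Theorem~\ref{thm:main} implies the first. Suppose $L$ has $m+1\ge2$ components. A \emph{tree of bands} for $L$ is a set of $m$ disjoint orientation-preserving bands such that surgery along all of them produces a knot. Let $K_n$ be the knot obtained when $n$ full twists are first added to every band. For $n>0$ we take the new crossings to be positive. The implication rests on the following two estimates.

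\begin{prop}\label{prop:lower}
If $L$ is non-split, then it has a tree of bands for which $\dim\rKR_N(K_n;\C)\ge |n|^m$ for all $n\in\Z$ and all $N\ge2$.
\end{prop}

\begin{prop}\label{prop:upper}
Suppose that $U_\lambda$ is acyclic for some field $\F$, some basepoints on $L$, and some weights with $\sum_i\lambda_i=0$. Then for every tree of bands, $\dim\rKR_N(K_n;\C)=O(n^{m-1})$ as $n\to+\infty$.
\end{prop}

The idea of testing splitness by twisting a band is Wang's, and so is the use of Wedrich's spectral sequence \cite{Wed19} to pass from $\slN$ homology to Floer theory. Wang twists one arbitrary band, and uses Dowlin's spectral sequence \cite{Dow24} and a surgery triangle with twisted coefficients. To handle general weights we have to twist $m$ bands at once. We prove Proposition~\ref{prop:lower} by choosing the bands inside the last stage of a sutured hierarchy, so that only the decomposition theorem for sutured instanton homology is needed. Proposition~\ref{prop:upper} uses Krasner's simplification of the complex of a twisted band \cite{Kra09}, which turns out to be a truncation of $U_\lambda$ with the weights treated as variables. For split links, freeness comes from differentiating the equivariant differential, and in Theorem~\ref{thm:primepower} from a translation symmetry that integrates the operator of Shumakovitch and Wang.

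\section{Sutured instanton homology}\label{sec:floer}

This section is devoted to the following theorem. The rest of the paper uses nothing else from it.

\begin{thm}\label{thm:KHI}
Every non-split oriented link with $m+1\ge2$ components has a tree of bands for which $\dim_\C\KHI(K_n)\ge|n|^m$ for all $n\in\Z$.
\end{thm}

\subsection{Preliminaries}

We follow \cite{Gab83,Juh08} for sutured manifolds and \cite{KM10b} for the sutured instanton homology $\SHI$, with complex coefficients. We regard the sutures $\gamma$ of $(M,\gamma)$ as oriented curves that divide $\partial M$ into $R_+$ and $R_-$. For a knot $K$, the group $\KHI(K)$ is $\SHI$ of the exterior of $K$ with two meridional sutures.

A Seifert surface $\Sigma\subset S^3$ has no closed components but may be disconnected. We write $S^3(\Sigma)$ for the complement of a neighborhood of $\Sigma$ that is pinched along $\partial\Sigma$. This is a connected balanced sutured manifold whose sutures are the link $\partial\Sigma$ itself.

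A decomposing surface $S$ is \emph{good} if it has no closed components and every component of $\partial S$ meets both $R_+$ and $R_-$ \cite[Section 4]{Juh08}. We use three results of Kronheimer--Mrowka.

\begin{enumerate}[label=(I\arabic*),noitemsep]
\item If $(M',\gamma')$ is obtained by decomposing a balanced sutured manifold $(M,\gamma)$ along a good surface, then $\SHI(M',\gamma')$ is a direct summand of $\SHI(M,\gamma)$ \cite[Proposition 7.11]{KM10b}.
\item Attaching a product $1$-handle does not change $\SHI$ \cite[Sections 4 and 7]{KM10b}.
\item If $\Sigma$ is a Seifert surface of minimal genus $g$ for a knot $K$, then $\SHI(S^3(\Sigma))$ is the summand of $\KHI(K)$ in Alexander grading $g$ \cite[Section 7.6]{KM10b}. The Euler characteristic of this summand is, up to sign, the coefficient of $t^g$ in the symmetrized Alexander polynomial \cite[Theorem 1.1]{KM10a}.
\end{enumerate}

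Let $A_n$ denote an unknotted annulus with $n$ full twists.

\begin{lem}\label{lem:annuli}
Suppose each of $F_1,\dots,F_s$ is a disc or a boundary connected sum of copies of $A_n$, with $m\ge1$ copies in total. Then $\dim\SHI\bigl(\coprod_i S^3(F_i)\bigr)\ge|n|^m$.
\end{lem}

\begin{proof}
Assume $n\neq0$. Form the boundary connected sum of all the $F_i$, and plumb a Hopf band onto each copy of $A_n$, to obtain a genus $m$ Seifert surface $Q$ for a connected sum of twist knots. Each of these operations changes the complementary sutured manifold by attaching a product $1$-handle (see \cite{Gab86}). By (I2), it suffices to bound $\dim\SHI(S^3(Q))$. The Seifert matrix of $Q$ is a block sum of $m$ matrices $\left(\begin{smallmatrix}\pm n&1\\0&\pm1\end{smallmatrix}\right)$. Hence the coefficient of $t^m$ in the Alexander polynomial is $\pm n^m$, the surface $Q$ has minimal genus, and (I3) applies.
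\end{proof}

\subsection{Surface decompositions}

Let $L$ be a non-split link and let $\Sigma$ be a Seifert surface for $L$ of maximal Euler characteristic. Then $(M_0,\gamma_0)=S^3(\Sigma)$ is taut. By Gabai's theorem \cite[Theorem 4.2]{Gab83}, in the form of \cite[Theorem 8.2 and the proof of Theorem 1.4]{Juh08}, it can be reduced to a product by a sequence of nice surface decompositions of balanced sutured manifolds. By \cite[Lemma 4.5]{Juh08}, each surface can be replaced by a good one without changing the result of the decomposition. Product discs are good, and they cut a product into balls. We therefore have a sequence of decompositions along good surfaces
\begin{equation}\label{eq:hierarchy}
(M_0,\gamma_0)\overset{S_1}{\rightsquigarrow}(M_1,\gamma_1)\overset{S_2}{\rightsquigarrow}\cdots\overset{S_l}{\rightsquigarrow}(M_l,\gamma_l)
\end{equation}
in which every component of $M_l$ is a ball with one suture.

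We regard $M_i$ as the subset of $M_{i-1}$ obtained by removing a product neighborhood $N(S_i)$. Let
\[
O_i=L\setminus\bigl(N(S_1)\cup\dots\cup N(S_i)\bigr),
\]
where the neighborhoods are closed. This is an open subset of $\gamma_i$, near which $(M_i,\gamma_i)$ agrees with $(M_0,\gamma_0)$. The \emph{label} of a point of $O_i$ is the component of $L$ that contains it. Let $G_i$ be the graph whose vertices are the components of $L$, two of them being adjacent if they occur as labels in the same component of $M_i$.

\begin{lem}\label{lem:labels}
The sequence \eqref{eq:hierarchy} can be chosen so that, for each $i$, every component of $\gamma_i$ meets $O_i$ and the graph $G_i$ is connected.
\end{lem}

\begin{proof}
Both properties hold for $i=0$ because $\gamma_0=L$ and $M_0$ is connected. Suppose they hold for $i$, and write $S=S_{i+1}$. Every suture contains an interval of $O_i$. So after an isotopy of $M_i$ that slides each suture along itself, the finite set $\partial S\cap\gamma_i$ lies in $O_i$. The isotopy does not affect the diffeomorphism type of $(M_{i+1},\gamma_{i+1})$, and we carry the rest of the sequence along with it. Choose $N(S)$ so thin that $N(S)\cap\gamma_i$ consists of short closed arcs inside $O_i$. Just beyond the two ends of each such arc there are points of $O_{i+1}$, and they have the same label.

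The sutures $\gamma_{i+1}$ consist of $\gamma_i\setminus N(S)$ together with curves parallel to components of $\partial S\setminus\gamma_i$. As $S$ is good, these curves are all arcs, and they end on $\gamma_i$. Thus a component of $\gamma_{i+1}$ is either a component of $\gamma_i$ that misses $N(S)$, or contains an arc of $\gamma_i$ that ends on $N(S)$. In both cases it meets $O_{i+1}$.

Let $M$ be a component of $M_i$. Every label that occurs in $M$ still occurs in one of the components of $M_{i+1}$ contained in $M$. Any two of these components are joined by a chain in which consecutive ones lie on the two sides of a component of $S$. That component of $S$ crosses $\gamma_i$, so consecutive members of the chain share a label. Hence all labels in $M$ lie in one component of $G_{i+1}$. Since $G_i$ is connected, so is $G_{i+1}$.
\end{proof}

\subsection{Band surgeries}

Let $b$ be a union of disjoint orientation-preserving bands in a sutured manifold $(M,\gamma)$. We assume that they meet $\partial M$ exactly in their attaching arcs, which lie on $\gamma$. Define $(M,\gamma)(b)$ by removing a neighborhood of $b$ that is pinched along the free sides of the bands. The two faces of each band are added to $R_+$ and $R_-$, and the sutures change by band surgery. This operation preserves the balanced condition, and $S^3(\Sigma)(b)=S^3(\Sigma\cup b)$. It takes place near $b$, so it commutes with decomposition along a surface disjoint from $b$, and such a surface remains good if it was good.

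\begin{proof}[Proof of Theorem~\ref{thm:KHI}]
Take the sequence of Lemma~\ref{lem:labels}. On the suture of each ball of $M_l$, choose one point of $O_l$ for each label that occurs there, and list these points in their order along the suture. Regard the arc of the suture between two consecutive points as an edge joining their labels. Since $G_l$ is connected, these edges form a connected graph on the $m+1$ components of $L$. Choose $m$ arcs $\alpha_1,\dots,\alpha_m$ that form a spanning tree. After shortening them slightly, they are disjoint and their endpoints still lie in $O_l$, with the same labels.

Identify each ball with $S^3(\Delta)$ for a disc $\Delta$ lying in a $2$-sphere. For each $\alpha_j\subset\partial\Delta$, attach a band $b_j$ to $\Delta$ that lies in this sphere and runs parallel to $\alpha_j$, with attaching arcs in $O_l$ at the two ends of $\alpha_j$. We take the bands to be disjoint. They lie in $M_l\subset S^3$ and are attached to $L$ along $O_l$, so they form a tree of bands for $L$. Let $b^n$ be their union after $n$ full twists are added to each, within a thin neighborhood. Then $\Sigma\cup b^n$ is a Seifert surface for $K_n$.

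The bands $b^n$ are disjoint from every $N(S_i)$. We obtain a sequence of decompositions along good surfaces
\[
S^3(\Sigma\cup b^n)=(M_0,\gamma_0)(b^n)\overset{S_1}{\rightsquigarrow}\cdots\overset{S_l}{\rightsquigarrow}(M_l,\gamma_l)(b^n).
\]
The first term is itself obtained from the sutured exterior of $K_n$ by decomposing along the good surface $\Sigma\cup b^n$. The last term has the form considered in Lemma~\ref{lem:annuli}. The theorem follows from that lemma and (I1).
\end{proof}

\section{$\slN$ link homology}

Section~\ref{subsec:prelim} lists the properties of foams that we need, and Section~\ref{subsec:pointed} develops the algebra of pointed homology. Twisted bands are treated in Section~\ref{subsec:twist} and the translation symmetry in Section~\ref{subsec:translate}. The results of the introduction are proved in Section~\ref{subsec:proofs}. Throughout,
\[
\pi(x,y)=\frac{x^N-y^N}{x-y}=\sum_{i=0}^{N-1}x^iy^{N-1-i}.
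\]
We call a square-zero operator \emph{exact} if its kernel equals its image. A module over $\F[\xi]/\xi^2$ is free precisely when $\xi$ is exact.

\subsection{Preliminaries}\label{subsec:prelim}

We use the construction of $\slN$ homology by foams \cite{QR16,RW20}. An exposition is given in \cite[Section 2]{Wan24}, and the version for tangles is in \cite[Sections 2 and 3]{ETW18}. The following facts can be found in these sources.

\begin{enumerate}[label=(K\arabic*)]
\item We have $C(D)=C(D;\Z)\otimes\F$, where $C(D;\Z)$ is a finitely generated free complex. Points $p\in D$ away from the crossings give commuting chain maps $X_p$ with $X_p^N=0$. Disjoint union of diagrams corresponds to tensor product. A Reidemeister move away from the basepoints induces a homotopy equivalence that is linear over the basepoint operators, as are its homotopy inverse and the homotopies.

\item Let $I$ be the oriented resolution of a crossing and $W$ the resolution with an edge labeled $2$. A positive crossing is the complex $\unzip\colon W\to I$ in degrees $-1,0$. A negative crossing is $\zip\colon I\to W$ in degrees $0,1$. Let $p,p'$ be points on one strand of the link, just before and just after the crossing. For a suitable sign $\epsilon$, both $\unzip\circ\zip$ and $\zip\circ\unzip$ equal $\epsilon(X_p-X_{p'})$. A symmetric polynomial in the dots on the two thin facets along a binding may be moved to the facet labeled $2$. Decorations of that facet act through the cohomology of the Grassmannian $\mathbf G(2,N)$.

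\item There is a finitely generated complex $C_t(D)$ of free $\F[t]$-modules, with commuting basepoint operators satisfying $X_p^N=t$ for every $p$, whose reduction modulo $t$ is $C(D)$. It is obtained from the equivariant complex of \cite{RW20} by specializing the elementary symmetric polynomials to $E_1=\dots=E_{N-1}=0$ and $E_N=(-1)^{N-1}t$.

\item Over $\C$, a tangle diagram $T$ has a complex $[T]$ of webs and foams. It is invariant up to homotopy under Reidemeister moves and is compatible with planar composition. The endomorphism ring of a web consisting of two arcs is $\C[x,y]/(x^N,y^N)$, where $x$ and $y$ are dots on the arcs.
\end{enumerate}

By (K3), $C_t(D)$ is torsion-free, hence free, over $\F[X_p]$. So $C(D)$ is free over $\F[X_p]/X_p^N$.

\begin{lem}\label{lem:h}
For $p,p'$ as in (K2), there is an operator $h$ of degree $-1$ on $C(D)$ that commutes with all basepoint operators and satisfies
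\[
dh+hd=X_p-X_{p'},\qquad h^2=0,\qquad h\,\pi(X_p,X_{p'})=0.
\]
\end{lem}

\begin{proof}
Let $h$ be $\epsilon$ times the foam that reverses the differential at the crossing, with the usual signs of the cube of resolutions. The first identity is (K2) and the second is clear. In this foam, $p$ and $p'$ lie on the two thin facets along the binding. Therefore $\pi(X_p,X_{p'})$ moves to the facet labeled $2$ as the complete symmetric polynomial of degree $N-1$, which vanishes in $H^*(\mathbf G(2,N))$.
\end{proof}

\subsection{Pointed homology}\label{subsec:pointed}

The use of the homotopy $h$ in the next proof follows \cite{HN13,BS15,BLS17}.

\begin{lem}\label{lem:invariance}
Up to isomorphism, the module $\KR_N(L,\p;\F)$ and the homology of $U_\lambda$ depend only on $L$, the components on which the $p_i$ lie, and (for the latter) $\lambda$.
\end{lem}

\begin{proof}
Reidemeister moves away from the basepoints are covered by (K1). It remains to move a basepoint, say $p_1$, across a crossing from $p$ to $p'$. Treat the $\lambda_i$ as indeterminates. Let $\Delta(z)$ denote $\sum_i(z_i\theta_i^*+\lambda_iz_i^{N-1}\theta_i)$, with $z=z_1$ and the other variables suppressed, so that $\Delta(z)^2=\sum_i\lambda_iz_i^N$. The divided difference $\Gamma=(\Delta(z)-\Delta(z'))/(z-z')$ is polynomial, and it satisfies
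\[
\Delta(z')\Gamma+\Gamma\Delta(z)=\frac{\Delta(z)^2-\Delta(z')^2}{z-z'}=\lambda_1\pi(z,z').
\]
Substitute $z=X_p$, $z'=X_{p'}$, and $z_i=X_i$ for $i>1$, and set $\Phi=1+h\Gamma$. The odd operators $d$ and $h$ anticommute with $\Delta(z)$, $\Delta(z')$ and $\Gamma$. By Lemma~\ref{lem:h}, $\Phi$ is invertible and
\[
(d+\Delta(z'))\Phi-\Phi(d+\Delta(z))=\Delta(z')-\Delta(z)+(z-z')\Gamma-\lambda_1h\,\pi(z,z')=0.
\]
So $\Phi$ identifies the two versions of $U_\lambda$. Now write $\Phi=\Phi_0+\lambda_1\Phi_1$. The constant term of the last identity says that $\Phi_0$ is an isomorphism for the differentials $\partial$. The coefficient of $\lambda_i$ says that $\Phi_0$ intertwines the operators $\xi_i$ up to homotopy.
\end{proof}

We will change variables in $U_\lambda$ by the standard moves for Koszul matrix factorizations (compare \cite{KR08,Ras15}). Let $(f_1,g_1),\dots,(f_s,g_s)$ be pairs of polynomials in $z_1,\dots,z_k$ such that $\sum_jf_jg_j$ is a linear combination of $z_1^N,\dots,z_k^N$. With $z_i$ acting as $X_i$, define the complex
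\[
U(f;g)=\Bigl(C(D)\otimes\Lambda_s,\ d+\sum_j(f_j\theta_j^*+g_j\theta_j)\Bigr).
\]
Thus $U_\lambda$ is given by the pairs $(z_i,\lambda_iz_i^{N-1})$.

\begin{lem}\label{lem:koszul}
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $f_1,\dots,f_k$ is a basis of the linear forms and $\sum_jf_jg_j=\sum_i\lambda_iz_i^N$, then $U(f;g)\cong U_\lambda$.
\item Appending a pair $(c,0)$ or $(0,c)$, where $c$ has no constant term, does not affect whether $U(f;g)$ is acyclic.
\item Whether $U_\lambda$ is acyclic depends only on $L$ and on the total weight of the basepoints on each component.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A linear change of the $\theta_i$ turns $U_\lambda$ into $U(f;g')$, where $\sum_j f_jg_j'=\sum_j f_jg_j$. Since $f$ is a regular sequence, $\sum_j(g_j-g_j')\theta_j$ is a sum of terms $c\,(f_i\theta_j-f_j\theta_i)$ with $c$ a polynomial. Conjugation by $1-c\,\theta_i\theta_j$ adds such a term to the differential.

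(b) The new complex is the cone of the endomorphism $c$ of the old one. This endomorphism is nilpotent, so it is a quasi-isomorphism only if the old complex is acyclic.

(c) By (b), basepoints of weight zero can be added or removed. Suppose $p_1$ and $p_2$ lie on the same component. By Lemma~\ref{lem:invariance} we may assume that $X_1=X_2$. By (a), the first two pairs can be replaced by
\[
\bigl(z_1,(\lambda_1+\lambda_2)z_1^{N-1}\bigr)\quad\text{and}\quad\bigl(z_2-z_1,\lambda_2\pi(z_1,z_2)\bigr).
\]
The second of these acts as $(0,N\lambda_2X_1^{N-1})$, so it can be removed by (b). We have merged two basepoints and added their weights.
\end{proof}

\begin{lem}\label{lem:filtration}
Let $\alpha$ and $\beta$ be anticommuting square-zero operators on a finite-dimensional $\Z$-graded vector space $V$, homogeneous of different degrees. If $\beta$ is exact on $H(V,\alpha)$, then $\alpha+\beta$ is exact on $V$.
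\end{lem}

\begin{proof}
Reversing the grading if necessary, assume $\deg\alpha>\deg\beta$. Let $v_0$ be the top-degree part of a cycle $v$ for $\alpha+\beta$. Then $\alpha v_0=0$ and $\beta v_0\in\im\alpha$. Hence $v_0=\beta w+\alpha w'$ with $w,w'$ homogeneous and $\alpha w=0$. The cycle $v-(\alpha+\beta)(w+w')$ has smaller top degree, and we conclude by induction.
\end{proof}

The next lemma is the source of freeness for split links.

\begin{lem}\label{lem:eta}
There is an odd operator $\eta$ on $\KR_N(L,\p;\F)$ with $\eta\xi_i+\xi_i\eta=1$ for every $i$. In particular, $\xi_\lambda$ is exact whenever $\sum_i\lambda_i\neq0$.
\end{lem}

\begin{proof}
Define $\partial(t)$ and $\xi_i(t)$ on $C_t(D)\otimes\Lambda_k$ by the same formulas as $\partial$ and $\xi_i$. By (K3),
\[
\partial(t)^2=0,\qquad \partial(t)\xi_i(t)+\xi_i(t)\partial(t)=t .
\]
Choose an $\F[t]$-basis that is homogeneous for the homological grading, so that these operators become matrices of polynomials. Let $\eta$ and $\xi_i'$ be the coefficients of $t$ in $\partial(t)$ and $\xi_i(t)$. The coefficients of $t$ in the two identities are
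\[
\eta\partial+\partial\eta=0,\qquad \eta\xi_i+\xi_i\eta+\partial\xi_i'+\xi_i'\partial=1.
\]
So $\eta$ acts on homology and has the stated property. If $w=\sum_i\lambda_i\ne0$, then $\eta/w$ is a contraction for $\xi_\lambda$.
\end{proof}

We can now compare reduced and unreduced homology. Let $G$ be the complex $C(D)\otimes\Lambda(\theta_2,\dots,\theta_k)$ with differential $d+\sum_{i\ge2}X_i\theta_i^*$. Let $\overline H$ be the homology of $\overline G=X_1^{N-1}G$, and let $H=\KR_N(L,\p;\F)$. If $\p=(q)$ then $\overline H=\rKR_N(L,q;\F)$. If $\p=(q,r)$ then $\overline H=\rKR_N(L,q,r;\F)$, with $\xi=\xi_2$.

\begin{lem}\label{lem:reduced}
There is a short exact sequence
\[
0\longrightarrow\overline H\overset{\iota}{\longrightarrow}H\overset{\rho}{\longrightarrow}\overline H\longrightarrow0
\]
with $\iota\rho=\pm\xi_1$, whose maps commute up to sign with $\xi_2,\dots,\xi_k$. In particular, $\overline H\cong\xi_1H$ is a link invariant, and $\dim\rKR_N(L,q;\F)\le\dim\KR_N(L;\F)$.
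\end{lem}

\begin{proof}
The complex computing $H$ is the cone $G\oplus\theta_1G$ of $X_1$. For $g\in\overline G$ set $\iota(g)=\theta_1g$, and for $g,g'\in G$ set $\rho(g+\theta_1g')=X_1^{N-1}g$. Since $G$ is free over $\F[X_1]/X_1^N$, the complex $\ker\rho/\im\iota$ is the cone of the isomorphism $G/\overline G\to X_1G$. We obtain a long exact sequence
\[
\cdots\longrightarrow\overline H\overset{\iota}{\longrightarrow}H\overset{\rho}{\longrightarrow}\overline H\overset{\chi}{\longrightarrow}\overline H\longrightarrow\cdots
\]
with $\iota\rho=\pm\xi_1$. The map $\chi$ has homological degree $2$, so it is nilpotent.

We have $\im\xi_1\subseteq\im\iota=\ker\rho\subseteq\ker\xi_1$, and these are equalities by Lemma~\ref{lem:eta}. The equality $\ker\rho=\ker\xi_1$ says that $\im\rho\cap\ker\iota=0$, that is, $\ker\chi\cap\im\chi=0$. A nilpotent map with this property is zero, so the sequence is short exact. Finally, for $\p=(q)$ we have $2\dim\overline H=\dim H\le2\dim\KR_N(L;\F)$, because $H$ is the homology of the cone of an endomorphism of $C(D)$.
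\end{proof}

\begin{lem}\label{lem:freefree}
If $V=\rKR_N(L,q;\F)$ is free over $\F[X_r]/X_r^N$, then $\xi$ is exact on $\overline H=\rKR_N(L,q,r;\F)$.
\end{lem}

\begin{proof}
The cone gives an exact sequence $0\to V/X_rV\to\overline H\to\ker X_r\to0$. The composite $V/X_rV\to\overline H\overset{\xi}{\to}\overline H\to\ker X_r$ is $\pm X_r^{N-1}$, which is an isomorphism when $V$ is free. So $\rk\xi\ge\frac12\dim\overline H$.
\end{proof}

\subsection{Twisted bands}\label{subsec:twist}

In this subsection the coefficients are complex. Let $T_0$ be the tangle formed by the two oppositely oriented sides of a horizontal band. Let $T_n$ be obtained by adding $n$ full twists, so that it has $2n$ positive crossings. Let $E$ be the tangle obtained by cutting the band. It consists of a left arc and a right arc, with dots $x$ and $y$. The following lemma is due to Krasner \cite{Kra09} in the setting of matrix factorizations. We include a proof for foams. Quantum gradings are suppressed.

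\begin{lem}\label{lem:krasner}
For $n\ge0$, the complex $[T_n]$ is homotopy equivalent to a complex
\[
T_0\longrightarrow E\xrightarrow{\,x-y\,}E\xrightarrow{\,\pi(x,y)\,}E\xrightarrow{\,x-y\,}\cdots\xrightarrow{\,\pi(x,y)\,}E\xrightarrow{\,x-y\,}E
\]
with $2n$ copies of $E$, the last term lying in degree $0$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Consider the total complex of the square
\[
\begin{tikzcd}[column sep=huge]
I\ar[r,"\zip"]\ar[d,"\mathrm{id}"']&W\ar[d,"\unzip"]\\
I\ar[r,"\unzip\circ\zip"']&I
\end{tikzcd}
\]
with the lower right corner in degree $0$. Cancelling the identity map leaves the complex of a positive crossing. The top row is the complex of a negative crossing, lowered in degree by $2$.

Apply this to the leftmost crossing of $T_n$. By a Reidemeister II move, the top row becomes $[T_{n-1}]$, lowered by $2$. The oriented resolution of that crossing turns $T_n$ into $E$ with $2n-1$ kinks in its right arc. By (K2), the bottom row is the cone of the difference of a dot on the left arc and a dot on the right arc. Lemma~\ref{lem:h} lets us slide the second dot to an endpoint. After Reidemeister I moves, the bottom row becomes $x-y\colon E\to E$ in degrees $-1,0$.

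By induction, $[T_n]$ is now equivalent to a complex with $T_0$ in degree $-2n$ and one copy of $E$ in each of the degrees $-2n+1,\dots,0$. It has the stated form, except that the map from degree $-2$ to degree $-1$ is an unknown morphism $\varphi$. If $n=1$, we are done.

If $n>1$, then $\varphi$ lies in the local ring $A=\C[x,y]/(x^N,y^N)$ by (K4). Close up both ends of the tangle by turnbacks. Then $T_n$ becomes an unknot, whose homology has dimension $N$, and each $E$ becomes a copy of $A$. The cokernel of the last map $x-y$ already has dimension $N$, so the closed-up complex is exact in all other degrees. Thus $\varphi A$ is the annihilator of $x-y$. This annihilator has dimension $N$ and contains the $N$ independent elements $x^i\pi(x,y)$, $0\le i<N$, so it equals $\pi(x,y)A$. Hence $\varphi$ is a unit times $\pi(x,y)$. We absorb the unit into the last two copies of $E$.
\end{proof}

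\begin{lem}\label{lem:count}
Let $\delta$ be a $2s\times2s$ matrix over $\Z[u_1,\dots,u_m]$ with $\delta^2=0$. Suppose that $\delta$ becomes exact at some point of $\F^m$, for some field $\F$. Let $R_n=\C[u_1,\dots,u_m]/(u_1^n,\dots,u_m^n)$. Then the homology of $\delta$ on $R_n^{2s}$ has dimension $O(n^{m-1})$.
\end{lem}

\begin{proof}
At the given point $\delta$ has rank $s$. So it has an $s\times s$ submatrix whose determinant $\omega\in\Z[u_1,\dots,u_m]$ is nonzero. By Cramer's rule, the image of this submatrix on $R_n^s$ contains $\omega R_n^s$. Let $u_1^{a_1}\cdots u_m^{a_m}$ be the lexicographically leading monomial of $\omega$, and take $n>\max_j a_j$. The products $\omega u_1^{c_1}\cdots u_m^{c_m}$ with $0\le c_j<n-a_j$ have distinct leading monomials that are nonzero in $R_n$, so they are independent there. Thus $\delta$ has rank at least $s\prod_j(n-a_j)$ over $\C$. Its homology has dimension at most $2s\bigl(n^m-\prod_j(n-a_j)\bigr)$.
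\end{proof}

\subsection{A translation symmetry}\label{subsec:translate}

The operator of \cite{Shu14,Wan24} is the infinitesimal generator of the substitution $X\mapsto X+a$. When $N$ is a power of the characteristic, we can use the substitution itself.

\begin{lem}\label{lem:translation}
Let $N$ be a power of the characteristic of $\F$, and let $R=\F[a]/a^N$. There is an $R$-linear chain automorphism $\tau$ of $C(D)\otimes R$ with $\tau X_p=(X_p+a)\tau$ for every $p\in D$.
\end{lem}

\begin{proof}
Recall from \cite{RW20} that a closed foam $F$, with a symmetric polynomial decorating each facet, has an evaluation $\langle F\rangle\in\Z[Y_1,\dots,Y_N]^{\mathfrak S_N}$. It is a signed sum over colorings. Each term is the product of the decorations, evaluated at certain of the $Y_i$, times a product of integer powers of differences $Y_i-Y_j$. The state space of a web over $R$ is the $R$-span of the decorated foams that it bounds, modulo the radical of the pairing obtained by gluing two foams and evaluating at $Y=0$.

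For a decorated foam $F$, define $\tau F$ by adding $a$ to every variable in every decoration. This is an invertible $R$-linear operation that respects gluing. The differences $Y_i-Y_j$ are invariant under translation, so for closed $F$ we have
\[
\langle\tau F\rangle(0,\dots,0)=\langle F\rangle(a,\dots,a).
\]
Now $\langle F\rangle$ is an integer polynomial in $E_1,\dots,E_N$, and $E_i(a,\dots,a)=\binom Ni a^i$. This vanishes in $R$ for $0<i<N$ because $N$ is a power of the characteristic, and for $i=N$ because $a^N=0$. Hence $\langle F\rangle(a,\dots,a)=\langle F\rangle(0,\dots,0)$ in $R$. So $\tau$ preserves the pairing and descends to the state spaces. It commutes with the differential, which is made of undecorated foams, and it satisfies $\tau X_p=(X_p+a)\tau$ by definition.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
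For any knot $K$, with mirror $K^*$, we have
\[
\dim\rKR_N(K;\C)\ge\dim\rKR_2(K;\C)=\dim\rKh(K^*;\C)\ge\dim\KHI(K).
\]
The first inequality comes from Wedrich's spectral sequence from reduced $\slN$ homology to reduced $\mathfrak{sl}(2)$ homology \cite[Theorem 5]{Wed19}. The second is \cite[Theorem 1.2 and Proposition 1.4]{KM11}. Now apply Theorem~\ref{thm:KHI}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Choose a diagram $D$ of $L$ in which each band is short. Then there are $m$ disjoint discs, each meeting $D$ in the tangle $E$, and replacing every $E$ by $T_n$ gives a diagram of $K_n$. Let $x_j,y_j$ denote points on the two arcs in the $j$th disc, as well as their basepoint operators. On $C(D;\Z)\otimes\Lambda_m\otimes\Z[u_1,\dots,u_m]$, consider the differential
\[
\delta=d+\sum_{j=1}^m\Bigl((x_j-y_j)\theta_j^*+u_j\pi(x_j,y_j)\theta_j\Bigr).
\]

We first show that $\delta$ is exact at some point $u\in\F^m$. Give the points $x_j$ and $y_j$ the weights $u_j$ and $-u_j$. The bands form a spanning tree on the components of $L$, and $\sum_i\lambda_i=0$. So $u$ can be chosen to give each component the same total weight that $\lambda$ gives it. By Lemma~\ref{lem:koszul}(c), the complex $U$ for these $2m$ weighted points is acyclic. By Lemma~\ref{lem:koszul}(a), it is isomorphic to the complex given by the pairs $(x_j-y_j,u_j\pi(x_j,y_j))$ together with the pairs $(y_j,0)$. Removing the latter by Lemma~\ref{lem:koszul}(b) shows that $\delta$ is exact at $u$.

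Next apply Lemma~\ref{lem:krasner} in each disc. The complex of $K_n$ over $\C$ is homotopy equivalent to the total complex of an array of $(2n+1)^m$ complexes. Each of them is the complex of one of the $2^m$ diagrams obtained by placing $T_0$ or $E$ in each disc. Those with $E$ in every disc form a subcomplex $Z_n$. The quotient has dimension $O(n^{m-1})$, since it has $(2n+1)^m-(2n)^m$ terms.

Label the successive copies of $E$ in the $j$th disc by
\[
\theta_j,\ 1,\ u_j\theta_j,\ u_j,\ \dots,\ u_j^{n-1}\theta_j,\ u_j^{n-1}.
\]
This identifies $Z_n$ with $C(D;\Z)\otimes\Lambda_m\otimes R_n$, equipped with the differential $\delta$. By Lemma~\ref{lem:count}, the homology of $Z_n$ has dimension $O(n^{m-1})$. Hence $\dim\KR_N(K_n;\C)=O(n^{m-1})$, and the same bound holds for the reduced homology by Lemma~\ref{lem:reduced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:variety}]
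A sphere in $S^3\setminus L$ leaves each piece of $L$ on one side, and each piece lies in a ball disjoint from the others. So the first statement says that some piece has nonzero total weight. This shows that the corollary follows from the theorem.

Assume the first statement, and let $L'=L\cap B$ and $L''=L\setminus B$. Using a split diagram and Lemma~\ref{lem:invariance}, we have
\begin{equation}\label{eq:kunneth}
\KR_N(L,\p;\F)\cong\KR_N(L',\p';\F)\otimes\KR_N(L'',\p'';\F),
\end{equation}
where each $\xi_i$ acts on the factor that contains $p_i$. If $\eta$ is the operator of Lemma~\ref{lem:eta} on the first factor, then $\eta\xi_\lambda+\xi_\lambda\eta=\sum_{p_i\in B}\lambda_i\ne0$ on the tensor product. So $\xi_\lambda$ is exact, which is the second statement. The second statement implies the third by Lemma~\ref{lem:filtration}, since $\partial$ has degree $1$ and $\xi_\lambda$ has degree $-1$.

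Finally, assume that every piece has total weight zero. We must show that $U_\lambda$ is not acyclic. For a split diagram, $U_\lambda$ is the tensor product of the corresponding complexes for the pieces. We may therefore assume that $L$ is non-split and $\sum_i\lambda_i=0$. If $L$ is a knot, then by Lemma~\ref{lem:koszul}(c) it suffices to note that $C(D)$ is not acyclic, its Euler characteristic being $\pm N$. If $L$ has $m+1\ge2$ components and $U_\lambda$ were acyclic, then Propositions~\ref{prop:lower} and~\ref{prop:upper} would give $n^m=O(n^{m-1})$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\p=(q,r)$ in Lemma~\ref{lem:reduced}. Suppose a sphere separates $q$ from $r$. With $q\in L'$ and $r\in L''$, write $H=H'\otimes H''$ as in \eqref{eq:kunneth}. Then $\overline H\cong(\xi_1H')\otimes H''$, and $\xi$ corresponds up to sign to $\xi_2$ acting on $H''$. This is exact by Lemma~\ref{lem:eta}.

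Conversely, suppose that $\xi$ is exact on $\overline H$. The operator $\xi_1$ acts by zero on the submodule $\im\iota\subset H$ and on the quotient $H/\im\iota$. So $\xi_2-\xi_1$ acts on each of them as $\pm\xi$, and it is therefore exact on $H$. By Theorem~\ref{thm:main} with $\lambda=(-1,1)$, there is a ball whose boundary misses $L$ and which contains exactly one of $q$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primepower}]
(a) Let $X=\sum_i\lambda_iX_i$ and $V=\KR_N(L;\F)$. Note that $X^N=\sum_i\lambda_i^NX_i^N=0$.

Suppose there is a ball $B$ with $\partial B\cap L=\emptyset$ and total weight $w\ne0$. Choose a split diagram, and apply Lemma~\ref{lem:translation} to the part that represents $L\cap B$. It shows that $X$ and $X+wa$ are conjugate operators on $V\otimes R$. The operator $(X+wa)^{N-1}$ is injective on $V\otimes1$, because its coefficient of $a^{N-1}$ is $w^{N-1}$. Comparing ranks over $\F$ gives
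\[
N\cdot\rk\bigl(X^{N-1}\colon V\to V\bigr)\ge\dim V.
\]
The rank on the left is the number of Jordan blocks of $X$ of size $N$. So all blocks have size $N$, and $V$ is free.

Conversely, suppose that $V$ is free. Since $V\ne0$, the linear form $f=\sum_i\lambda_iz_i$ is nonzero. The operator $X\theta^*+X^{N-1}\theta$ is exact on $V\otimes\Lambda_1$. By Lemma~\ref{lem:filtration}, applied with the homological grading of $C(D)$ alone, the complex given by the single pair $(f,f^{N-1})$ is acyclic. Extend $f$ to a basis $f,f_2,\dots,f_k$ of the linear forms, and append the pairs $(f_j,0)$. Since $f^N=\sum_i\lambda_i^Nz_i^N$, Lemma~\ref{lem:koszul} shows that $U_\mu$ is acyclic for $\mu=(\lambda_1^N,\dots,\lambda_k^N)$. By Theorem~\ref{thm:main}, there is a ball $B$ with $\partial B\cap L=\emptyset$ and
\[
0\ne\sum_{p_i\in B}\lambda_i^N=\Bigl(\sum_{p_i\in B}\lambda_i\Bigr)^N.
\]

(b) If $\rKR_N(L,q;\F)$ is free, then Lemma~\ref{lem:freefree} and Theorem~\ref{thm:two} provide the sphere. Conversely, let $L$ be the split union of $L'\ni q$ and $L''\ni r$. The disjoint union formula of \cite[Section 2]{Wan24} gives $\rKR_N(L,q;\F)\cong\rKR_N(L',q;\F)\otimes\KR_N(L'';\F)$, with $X_r$ acting on the second factor. That factor is free by (a), applied to $L''$ with the single basepoint $r$.
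\end{proof}

\end{document}
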